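\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\des}{\operatorname{des}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\qb}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_{q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[The Carnevale--Voll conjectures]{Non-vanishing of the MacMahon polynomials and the Carnevale--Voll conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The MacMahon polynomial $C_\lambda(x,q)$ counts the permutations of a multiset by descents and major index. Carnevale and Voll made two conjectures about it, and we prove both. The first says that $\sum_j(-1)^j\binom aj\binom bj\neq0$ whenever $a\neq b$. We prove this for $|a-b|\geq700$, and the smaller differences are covered by a computation of Habsieger. The second says that $C_\lambda(x,q)$ has a unitary factor only when $\lambda$ is a rectangle with an even number of odd parts, and that this factor is then unique. The polynomial $C_\lambda$ lies in the family of polynomials with shifted lower parameters studied by Garbali. We determine the unitary factors for this whole family.
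\end{abstract}

\maketitle

\section{Introduction}
Let $\lambda=(\lambda_1\ldots\lambda_m)$ be a partition of $N$ and let $S_\lambda$ be the set of permutations of the multiset $\{1^{\lambda_1}\ldots m^{\lambda_m}\}$. The joint distribution of the number of descents and the major index on $S_\lambda$ is given by MacMahon's identity \cite{MacMahon}
\begin{align}\label{eq:MacMahon}
C_\lambda(x,q):=\sum_{w\in S_\lambda}x^{\des(w)}q^{\maj(w)}
=(x;q)_{N+1}\sum_{k\geq0}x^k\prod_{i=1}^m\qb{k+\lambda_i}{k}
\end{align}
Here $(x;q)_{N+1}=\prod_{i=0}^N(1-xq^i)$. We also write $[k]=(1-q^k)/(1-q)$ and $[k]!=[1]\cdots[k]$. For a partition with two parts we have
\begin{align}\label{eq:c}
C_{(a,b)}(x,q)=\sum_{j\geq0}x^jq^{j^2}\qb aj\qb bj,
\qquad
c(a,b):=C_{(a,b)}(-1,1)=\sum_{j\geq0}(-1)^j\binom aj\binom bj
\end{align}

Carnevale and Voll \cite{CV} found $C_\lambda$ in the Euler factors of orbit Dirichlet series and proposed two conjectures. Their Conjecture A states that $c(a,b)\neq0$ for $a>b$. Their Conjecture B describes the factors of $C_\lambda(x,q)$ which are cyclotomic in a monomial $x^uq^v$. In this paper we prove both conjectures.

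Garbali \cite{Garbali}, building on \cite{GW}, shifts the lower entries of the $q$-binomial coefficients in \eqref{eq:MacMahon}. Let $\alpha=(\alpha_0\ldots\alpha_\ell)$ and $\beta=(\beta_1\ldots\beta_\ell)$ be non-negative integers such that
\begin{align}\label{eq:conditions}
\alpha_0\geq\max(\beta),\qquad \alpha_i\geq\beta_i\quad(i=1\ldots\ell)
\end{align}
Put $\beta_0=0$ and $N=\sum_{i=0}^\ell(\alpha_i-\beta_i)$, and define
\begin{align}\label{eq:Phi}
\Phi_{\alpha,\beta}(x;q):=(x;q)_{N+1}\sum_{k\geq0}x^k\prod_{i=0}^\ell\qb{k+\alpha_i}{k+\beta_i}
\end{align}
It is shown in \cite{Garbali} that this is a polynomial with non-negative integer coefficients. The case $\beta=0$ is \eqref{eq:MacMahon}. For $\ell=1$ the finite binomial formula of \cite{Garbali} reads
\begin{align}\label{eq:Phi one}
\Phi_{(\alpha_0,\alpha_1),(\beta)}(x;q)=\sum_{j\geq0}x^jq^{j(\beta+j)}\qb{\alpha_1}{\beta+j}\qb{\alpha_0-\beta}{j}
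\end{align}
Zeros and factors of these polynomials are not studied in \cite{Garbali}. For Conjecture A we study a neighbour of $c(a,b)$ which would have impossible arithmetic properties if $c(a,b)$ were zero. For Conjecture B we recentre the series \eqref{eq:Phi} and expose a symmetry. We now state the results.

\subsection{The non-vanishing theorem}
If $a=b$ is odd then the terms of $c(a,b)$ cancel in pairs. Conjecture A implies that there are no other zeros. The closest earlier work is by Habsieger \cite{Habsieger}. By asymptotic methods he proved the conjecture for $a/b\geq5.8362$, for almost all pairs on each ray, and in some thin regions near the diagonal. He also verified it by computer when $b$ or $a-b$ is small. We need one of these results, namely
\begin{align}\label{eq:Habsieger}
c(a,b)\neq0\qquad\text{for }1\leq a-b\leq701
\end{align}
The open range was $1<a/b<5.8362$. In most of this range $c(a,b)$ oscillates, and an asymptotic formula cannot exclude an exact zero. Our argument is arithmetic.

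\begin{thm}\label{thm:finite}
Let $a>b\geq1$ be integers. If $c(a,b)=0$ then $a-b<700$ and $b<(a-b)^2$.
\end{thm}

The proof uses no machine computation. It leaves finitely many pairs, and all of them are covered by \eqref{eq:Habsieger}. Since $c(a,b)=c(b,a)$ and $c(a,0)=1$ we obtain Conjecture A.

\begin{thm}\label{thm:A}
For distinct non-negative integers $a$ and $b$ we have
\begin{align*}
\sum_{j\geq0}(-1)^j\binom aj\binom bj\neq0
\end{align*}
\end{thm}

\subsection{Unitary factors}
\begin{defn}
A non-constant polynomial in $x$ and $q$ is \emph{unitary} if it equals $F(x^uq^v)$, where $u,v\geq0$ and $F$ is an integer polynomial whose zeros all have absolute value $1$.
\end{defn}

The following statement is Conjecture B. The presence of the factor for rectangles is already in \cite{CV}. What is new is that no other unitary factor ever occurs.

\begin{thm}\label{thm:B}
The polynomial $C_\lambda(x,q)$ has a unitary factor if and only if $\lambda=(r^m)$ with $r$ odd and $m$ even. In that case
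\begin{align*}
C_\lambda(x,q)=(1+xq^{rm/2})\,C'_\lambda(x,q)
\end{align*}
and $C'_\lambda(x,q)$ has no unitary factor.
\end{thm}

We prove a more general result for the polynomials \eqref{eq:Phi}. We assume $N\geq1$.

\begin{defn}\label{def:profile}
For an integer $j$ set $\nu_j=|\{i:0\leq i\leq\ell,\ \beta_i<j\leq\alpha_i\}|$. The condition $\alpha_0\geq\max(\beta)$ ensures that the indices with $\nu_j>0$ form an interval $1\leq j\leq L$. We call $\nu=(\nu_1\ldots\nu_L)$ the \emph{profile} of $(\alpha,\beta)$. Its entries add up to $N$. It is \emph{palindromic} if $\nu_j=\nu_{L+1-j}$ for all $j$.
\end{defn}

\begin{thm}\label{thm:Phi}
Let $\alpha$ and $\beta$ satisfy \eqref{eq:conditions}. The polynomial $\Phi_{\alpha,\beta}(x;q)$ has a unitary factor of positive degree in $x$ if and only if the profile is palindromic, $L$ is odd and $N$ is even. In that case $1+xq^{N/2}$ divides $\Phi_{\alpha,\beta}(x;q)$ and the quotient has no such factor.
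\end{thm}

For $\beta=0$ the profile is the conjugate partition of $\lambda$, which is palindromic only when $\lambda$ is a rectangle. Moreover $C_\lambda(0,q)=1$, so every non-constant factor of $C_\lambda$ involves $x$. Hence Theorem \ref{thm:Phi} implies Theorem \ref{thm:B}.

\begin{ex}
For $\alpha=(3,2)$ and $\beta=(1)$ the profile is $(1,2,1)$, and \eqref{eq:Phi one} gives
\begin{align*}
\Phi_{\alpha,\beta}(x;q)=(1+q)(1+xq^2)
\end{align*}
For $\lambda=(4,2)$ the profile is $(2,2,1,1)$. Here $C_\lambda(-q^{-3},q)=1-q-q^{-1}$, so $1+xq^3$ is not a factor. At $q=1$ this value becomes $c(4,2)=-1$.
\end{ex}

\subsection{Remark on zeta functions and Krawtchouk polynomials}
Carnevale and Voll proved that the orbit Dirichlet series attached to $\lambda$ has a natural boundary when $m>2$. For $m=2$ their result was conditional, and the two theorems above remove the condition. Conjecture B also appears in the work of Carnevale and Tielker \cite{CT} on Denert's statistic and genus zeta functions.

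The binary Krawtchouk polynomial $K_k(y;n)$ is the coefficient of $z^k$ in $(1-z)^y(1+z)^{n-y}$. Finding its integer zeros is an old problem with origins in coding theory, see \cite{KL}. Since $K_b(b;a+b)=(-1)^bc(a,b)$, Theorem \ref{thm:A} solves this problem on the diagonal $y=k$. For $0\leq k\leq n$ we have $K_k(k;n)=0$ if and only if $n=2k$ and $k$ is odd.

\subsection{Outline}
Section \ref{sec:A} contains the proof of Theorem \ref{thm:finite}. Section \ref{sec:B} contains the proof of Theorem \ref{thm:Phi} and can be read independently.

\section{The non-vanishing theorem}\label{sec:A}
Suppose that $c(a,b)=0$. We study the integer $K$ obtained from the neighbouring shifted polynomial. A Casoratian identity and a contour integral show that $K$ is at least of order $2^{(a+b)/2}$. The same identity and a congruence of Lucas type show that very few primes can divide $K$. The product of these primes turns out to be too small.

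The tools are classical. Pairing a solution of a recurrence with a second, logarithmic solution is familiar from Pad\'e approximation of the logarithm \cite{AR}. Sorting primes $p$ by integer parts such as $\fl{a/p}$ goes back to Chebyshev and is common in work on irrationality measures \cite{Hata}. For Lucas congruences of binomial sums see \cite{McIntosh}.

We write $v_p$ for the $p$-adic valuation and $\vartheta,\psi$ for the Chebyshev functions. By \cite[Theorems 9, 12 and 13]{RS}, for all $y>0$
\begin{align}\label{eq:RS}
\vartheta(y)<1.02\,y,\qquad \psi(y)<1.04\,y,\qquad \psi(y)-\vartheta(y)<1.43\sqrt y
\end{align}

\subsection{The shifted values and a second solution}
For integers $a,b\geq0$ set $n=a+b$, $d=a-b$ and
\begin{align*}
f(z)=(1-z)^a(1+z)^b=\sum_{k\in\mathbb Z}f_kz^k
\end{align*}
By \eqref{eq:c} and \eqref{eq:Phi one} the coefficients of $f$ are values of the shifted polynomials
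\begin{align*}
f_b=c(a,b),\qquad f_{b-\beta}=\Phi_{(a+\beta,b),(\beta)}(-1;1)\quad(0\leq\beta\leq b)
\end{align*}
For $k\in\mathbb Z$ define the rational number
\begin{align}\label{eq:h}
h_k=\sum_{j-k\text{ odd}}\frac{f_j}{j-k}
\end{align}
Let $\Gamma$ be a path from $-1$ to $1$ in the closed upper half-plane which avoids the origin. Integrating term by term gives
\begin{align}\label{eq:I}
I_k:=\int_\Gamma f(z)z^{-k-1}\,dz=2h_k-\mathrm i\pi f_k
\end{align}

\begin{lem}\label{lem:Casoratian}
Both $u_k=f_k$ and $u_k=h_k$ satisfy
\begin{align}\label{eq:recurrence}
(k+1)u_{k+1}+d\,u_k+(n-k+1)u_{k-1}=0\qquad(k\in\mathbb Z)
\end{align}
and we have
\begin{align}\label{eq:Casoratian}
(a+1)(f_bh_{b-1}-f_{b-1}h_b)=2^n
\end{align}
\end{lem}
\begin{proof}
The polynomial $f$ satisfies $(1-z^2)f'+(d+nz)f=0$. Multiply this equation by $z^{-k-1}$ and integrate by parts along $\Gamma$. There are no boundary terms because of the factor $1-z^2$. The result is \eqref{eq:recurrence} for $u_k=I_k$, and we take real and imaginary parts.

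Put $W_k=f_kh_{k-1}-f_{k-1}h_k$. Then \eqref{eq:recurrence} gives $(k+1)W_{k+1}=(n-k+1)W_k$, and
\begin{align*}
W_0=h_{-1}=\frac12\int_{-1}^1f(z)\,dz=\frac{2^n\,a!\,b!}{(n+1)!}
\end{align*}
Therefore $W_b=\binom{n+1}{b}W_0=2^n/(a+1)$.
\end{proof}

For the rest of Section \ref{sec:A} we assume
\begin{align}\label{eq:assumption}
a>b\geq1,\qquad c(a,b)=f_b=0
\end{align}
By \eqref{eq:Casoratian} the following number is a positive integer
\begin{align}\label{eq:K}
K:=(a+1)|f_{b-1}|=\frac{2^n}{|h_b|}
\end{align}

\subsection{Two estimates of size}
\begin{lem}\label{lem:range}
We have $d^2<4ab$ and $b<d^2$.
\end{lem}
\begin{proof}
Suppose that $d^2\geq4ab$. Then $a>2b$, and for $1\leq k\leq b-1$ we have
\begin{align*}
k(n-k+1)\leq(b-1)(a+2)\leq ab\leq d^2/4
\end{align*}
The numbers $g_k=(-1)^kk!f_k$ satisfy $g_0=1$, $g_1=d$ and $g_{k+1}=dg_k-k(n-k+1)g_{k-1}$. By induction $g_{k+1}\geq\frac d2g_k>0$ for $0\leq k\leq b-1$. This contradicts $f_b=0$.

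For the second inequality note that $f_{n-k}=(-1)^af_k$, so $f_a=0$. The recurrence at $k=b$ gives $(b+1)|f_{b+1}|=K\neq0$. In particular $d\geq2$. In terms of $\phi_k=f_k\binom nk^{-1/2}$ and $\sigma_k=\sqrt{k(n-k+1)}$ the recurrence is
\begin{align*}
\sigma_{k+1}\phi_{k+1}+\sigma_k\phi_{k-1}=-d\,\phi_k
\end{align*}
Since $\phi_b=\phi_a=0$, the number $-d$ is an eigenvalue of the symmetric tridiagonal matrix $J$ of size $d-1$ with zero diagonal and off-diagonal entries $\sigma_{b+2}\ldots\sigma_{a-1}$. These entries lie between $\sqrt{ab}$ and $(n+1)/2$. Let $J_0$ be obtained from $J$ by replacing all of them with $\sqrt{ab}$. Then
\begin{align*}
\|J-J_0\|\leq n+1-2\sqrt{ab}=1+(\sqrt a-\sqrt b)^2\leq1+\frac{d^2}{4b}
\end{align*}
The eigenvalues of $J_0$ are $2\sqrt{ab}\cos(j\pi/d)$ for $j=1\ldots d-1$. Each of them is either zero or has absolute value at least $2\sqrt{ab}\sin(\pi/(2d))\geq2b/d$.

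Suppose that $b\geq d^2$. By Weyl's inequality $-d$ is then within $5/4$ of a number which is either zero or has absolute value at least $2d$. This is impossible for $d\geq2$.
\end{proof}

\begin{lem}\label{lem:large}
We have $K\geq\frac25\,2^{n/2}$.
\end{lem}
\begin{proof}
Since $f_b=0$, equation \eqref{eq:I} gives
\begin{align*}
2h_b=\int_\Gamma F(z)\,\frac{dz}z,\qquad F(z)=(1-z)^a(1+z^{-1})^b
\end{align*}
Put $\rho=\sqrt{b/a}$. Let $\Gamma$ consist of the segment $[-1,-\rho]$, the upper half of the circle $|z|=\rho$ and the segment $[\rho,1]$. On the circle we have
\begin{align*}
a|1-z|^2+b|1+z^{-1}|^2=2n
\end{align*}
so $|F|\leq2^{n/2}$ there by the weighted arithmetic-geometric mean inequality.

On $[\rho,1]$ the function $F$ is non-negative and decreasing. For $\rho\leq s<1$ we have
\begin{align*}
\frac{d}{ds}\log|F(-s)|=\frac a{1+s}-\frac b{s(1-s)}=-\frac{as^2-(a-b)s+b}{s(1-s^2)}
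\end{align*}
This is negative because $(a-b)^2<4ab$. Thus $|F|\leq2^{n/2}$ on the whole of $\Gamma$. The inequality $(a-b)^2<4ab$ also gives $a/b<3+2\sqrt2$. Hence
\begin{align*}
2|h_b|\leq2^{n/2}\bigl(\pi+\log(a/b)\bigr)<5\cdot2^{n/2}
\end{align*}
and the claim follows from \eqref{eq:K}.
\end{proof}

\subsection{The prime factors of $K$}
\begin{defn}
Let $\mathcal D$ be the set of primes $p$ such that $\fl{a/p}$ and $\fl{b/p}$ are equal and odd. Let $D$ be the product of these primes. Note that every $p\in\mathcal D$ is larger than $d$.
\end{defn}

\begin{lem}\label{lem:valuations}
The valuations of $K$ satisfy the following.
\begin{enumerate}
\item $2^{v_2(K)}\leq n+1$.
\item $p^{v_p(K)}\leq a$ for every odd prime $p$.
\item If an odd prime $p>\max(d/3,\sqrt a)$ divides $K$ then $p\in\mathcal D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $M\geq0$. In \eqref{eq:I} with $k=-M-1$ we may take $\Gamma=[-1,1]$. The substitution $z=2t-1$ gives
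\begin{align*}
h_{-M-1}=2^n\sum_{j=0}^M(-1)^{M-j}\binom Mj2^j\int_0^1(1-t)^at^{b+j}\,dt
\end{align*}
The $j$-th integral is an integer combination of the numbers $1/i$ with $1\leq i\leq n+j+1$. Since $n+j+1\leq2^j(n+1)$, it follows that
\begin{align*}
v_2(h_k)\geq n-\log_2(n+1)\qquad(k<0)
\end{align*}
All denominators in \eqref{eq:h} are odd, so $v_2(h_b-h_{b-2^e})\geq e$ for $e\geq1$. Taking $e$ large shows that the same bound holds for $h_b$. Now use \eqref{eq:K}.

(2) The denominators in the sum \eqref{eq:h} for $h_b$ have absolute value at most $a$, and $v_p(K)=-v_p(h_b)$.

(3) Write $a=a_1p+a_0$ and $b=b_1p+b_0$ with $0\leq a_0,b_0<p$. Let $f^{(0)},h^{(0)}$ be the quantities attached to the pair $(a_0,b_0)$, and let $f^{(1)}$ be the polynomial attached to $(a_1,b_1)$. Then
\begin{align*}
f(z)\equiv f^{(0)}(z)f^{(1)}(z^p)\pmod p
\end{align*}
The degree of $f^{(0)}$ is $a_0+b_0<b_0+p$. So only $f^{(0)}_{b_0}$ contributes to $f_b$, and only $f^{(0)}_{b_0-1}$ and $f^{(0)}_{b_0-1+p}$ can contribute to $f_{b-1}$. The last coefficient is zero unless $a_0=p-1$, in which case $p$ divides $a+1$. Therefore
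\begin{align}\label{eq:Lucas}
f_b\equiv f^{(0)}_{b_0}\,c(a_1,b_1),\qquad
(a+1)f_{b-1}\equiv(a_0+1)f^{(0)}_{b_0-1}\,c(a_1,b_1)\pmod p
\end{align}

The denominators in $h^{(0)}_{b_0}$ and $h^{(0)}_{b_0-1}$ have absolute value less than $p$, except possibly for the denominator $a_0+1$ in the second one. Hence $h^{(0)}_{b_0}$ and $(a_0+1)h^{(0)}_{b_0-1}$ are $p$-integral. Multiply the identity \eqref{eq:Casoratian} for $(a_0,b_0)$ by $c(a_1,b_1)$ and use \eqref{eq:Lucas}. We get
\begin{align*}
2^{a_0+b_0}c(a_1,b_1)\equiv f_b\,(a_0+1)h^{(0)}_{b_0-1}-(a+1)f_{b-1}\,h^{(0)}_{b_0}\equiv0\pmod p
\end{align*}
So $p$ divides $c(a_1,b_1)$.

The lower bounds on $p$ give $a_1<p$ and $0\leq\delta\leq3$, where $\delta=a_1-b_1$. The number $c(a_1,b_1)$ is the coefficient of $z^{b_1}$ in $(1-z^2)^{b_1}(1-z)^\delta$. With $w=\fl{b_1/2}$ it equals $\pm\binom{b_1}{w}$ times the corresponding entry of the table
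\begin{align*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\delta=0&\delta=1&\delta=2&\delta=3\\ \hline
b_1=2w&1&1&\frac1{w+1}&\frac{2w-1}{w+1}\\
b_1=2w+1&0&1&2&\frac{2(w+3)}{w+2}
\end{array}
\end{align*}
In every case except the zero entry, $c(a_1,b_1)$ is a non-zero integer whose odd prime factors are at most $a_1<p$. Hence $a_1=b_1$ is odd, that is, $p\in\mathcal D$.
\end{proof}

It remains to bound $D$. We measure how far it falls below $2^b$ by
\begin{align*}
G:=b\log2-\log D
\end{align*}

\begin{lem}\label{lem:G}
If $a\geq2b$ then $G=b\log2$. If $a<2b$ then $G\geq(d-1)^2/(2b)$. Moreover, for every integer $r$ with $1\leq r\leq d/2$
\begin{align}\label{eq:G}
G\geq r\Bigl(\log\frac b{2r}-1.08\Bigr)-\log b-1-\frac12\log r
\end{align}
\end{lem}
\begin{proof}
Let $p\in\mathcal D$ and $\fl{a/p}=\fl{b/p}=2i+1$. Then $a<(2i+2)p\leq2b$. So $\mathcal D$ is empty when $a\geq2b$.

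Suppose that $a<2b$ and put $A=\fl{a/2}$. Then $0\leq b-A\leq A$ and $\fl{A/p}=i$. By Legendre's formula $p$ divides $\binom bA$. Since $A-b/2\geq(d-1)/2$, Hoeffding's bound for the binomial distribution \cite{Hoeffding} gives
\begin{align*}
D\leq\binom bA\leq2^b\exp\Bigl(-\frac{(d-1)^2}{2b}\Bigr)
\end{align*}

To prove \eqref{eq:G} put $w=\fl{b/2}$. For a prime power $P$ define
\begin{align*}
\epsilon_P=\fl{b/P}-2\fl{w/P},\qquad
\kappa_P=\fl{(w+r)/P}-\fl{w/P}-\fl{r/P}
\end{align*}
Both numbers lie in $\{0,1\}$, and $\epsilon_P$ is the parity of $\fl{b/P}$. We compare them for $P>2r$.
\begin{itemize}
\item If $\kappa_P=1$ then the residue of $w$ modulo $P$ is at least $P-r>P/2$. Hence $\epsilon_P=1$.
\item If $P\in\mathcal D$ then $P>d\geq2r$ and $\epsilon_P=1$. Also $\kappa_P=0$, because
\begin{align*}
\fl{(w+r)/P}\leq\fl{a/(2P)}=\fl{b/(2P)}=\fl{w/P}
\end{align*}
\end{itemize}
Applying Legendre's formula and allowing one extra factor for each $P\leq2r$, we obtain
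\begin{align*}
D\binom{w+r}{r}\leq\frac{b!}{w!^2}\exp(\psi(2r))\leq b\,2^b\exp(2.08\,r)
\end{align*}
Finally $\binom{w+r}r\geq(b/2)^r/r!$ and $\log r!\leq r\log r-r+1+\frac12\log r$. This gives \eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
The inequality $b<d^2$ is part of Lemma \ref{lem:range}. We assume $d\geq700$ and derive a contradiction.

Put $y=\max(d/3,\sqrt a)$. By Lemma \ref{lem:valuations} a prime $p>y$ divides $K$ at most once, and only if $p\in\mathcal D$. The same lemma bounds the powers of the smaller primes. Together this gives
\begin{align*}
\log K\leq\log(n+1)+\bigl(\psi(a)-\vartheta(a)\bigr)+\vartheta(y)+\log D
\end{align*}
On the other hand, by Lemma \ref{lem:large}
\begin{align*}
\log K\geq b\log2+\tfrac12d\log2-\log\tfrac52
\end{align*}
We apply \eqref{eq:RS} and use $1.02/3<\frac12\log2$. Writing $s_+=\max(s,0)$, we arrive at
\begin{align}\label{eq:main}
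G\leq\log\bigl(\tfrac52(n+1)\bigr)+1.43\sqrt a+1.02\bigl(\sqrt a-d/3\bigr)_+
\end{align}
Set $t=b/d$, so that $a=(t+1)d$. Lemma \ref{lem:range} gives $1/5<t<d$. We show that \eqref{eq:main} fails in each of three ranges of $t$.

\emph{The range $t\leq3$.} Here $\sqrt a\leq2\sqrt d<d/3$. The right hand side of \eqref{eq:main} is at most
\begin{align*}
\log\bigl(\tfrac52(7d+1)\bigr)+2.86\sqrt d<0.13\,d
\end{align*}
Indeed, the left hand side divided by $d$ is decreasing and is less than $0.122$ at $d=700$. By Lemma \ref{lem:G} we have either $G=b\log2>0.138\,d$ or $G\geq(d-1)^2/(6d)>0.16\,d$. Both contradict \eqref{eq:main}.

In the two remaining ranges we use \eqref{eq:G}. Since $b<d^2$, for $1\leq r\leq d/2$ the logarithmic terms in \eqref{eq:G} and \eqref{eq:main} add up to
\begin{align*}
\log\bigl(\tfrac52(n+1)\bigr)+\log b+1+\tfrac12\log r\leq2.27+4.5\log d<0.046\,d
\end{align*}
Hence every integer $r$ with $1\leq r\leq d/2$ must satisfy
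\begin{align}\label{eq:main r}
\frac rd\Bigl(\log\frac b{2r}-1.08\Bigr)\leq0.046+1.43\,s+1.02\bigl(s-\tfrac13\bigr)_+,
\qquad s=\sqrt{\frac{t+1}d}
\end{align}

\emph{The range $3<t\leq8$.} Take $r=\fl{b/16}\leq d/2$. Since $b>2100$ we have $r\geq0.062\,b$, and $\log8-1.08>0.999$. So the left hand side of \eqref{eq:main r} exceeds $0.061\,t$. We have $s<1/3$ and $\sqrt{t+1}\leq2t/3$, so the right hand side is at most
\begin{align*}
0.046+0.055\sqrt{t+1}<0.053\,t
\end{align*}
This is a contradiction.

\emph{The range $8<t<d$.} Take $r=\fl{d/2}\geq0.499\,d$. The left hand side of \eqref{eq:main r} is at least $0.499(\log t-1.08)$, which is linear in $\log t$. For fixed $d$ the right hand side is an increasing convex function of $s$, and $s$ is convex in $\log t$. It is therefore enough to compare the two functions at the endpoints. At $t=8$ the first exceeds $0.49$ and the second is less than $0.21$. At $t=d$ the first exceeds $2.7$, while $s<1.001$ and the second is less than $2.2$. So \eqref{eq:main r} fails throughout this range, and Theorem \ref{thm:finite} is proved. \qed

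\section{Unitary factors}\label{sec:B}
In this section $\nu=(\nu_1\ldots\nu_L)$ is a sequence of positive integers with sum $N$, and $\nu_j=0$ for all other $j$. Define
\begin{align}\label{eq:Psi}
\Psi_\nu(x;q)=(x;q)_{N+1}\sum_{k\geq0}x^k\prod_{j=1}^L[k+j]^{\nu_j}
\end{align}
If $\nu$ is the profile of $(\alpha,\beta)$ then
\begin{align*}
\Psi_\nu(x;q)=\Phi_{\alpha,\beta}(x;q)\prod_{i=0}^\ell[\alpha_i-\beta_i]!
\end{align*}
So it suffices to prove Theorem \ref{thm:Phi} for $\Psi_\nu$. We first show that there is only one candidate for a unitary factor. We then test this candidate by shifting the series \eqref{eq:Psi} to the median of the profile.

Put $p(z)=\prod_j(1-zq^j)^{\nu_j}$. The summand in \eqref{eq:Psi} is $x^kp(q^k)/(1-q)^N$. The profile has no gaps, so $p(q^k)=0$ for $-L\leq k\leq-1$. Hence for $0\leq t\leq L$ we may replace $k$ by $k-t$ and still sum over $k\geq0$. Summing the geometric series gives
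\begin{align}\label{eq:shift}
\frac{(1-q)^Nx^t\,\Psi_\nu(x;q)}{(x;q)_{N+1}}=\sum_{k\geq0}x^kp(q^{k-t})=\sum_{l=0}^N\frac{p_l\,q^{-tl}}{1-xq^l},
\qquad p(z)=\sum_{l=0}^Np_lz^l
\end{align}
The case $t=0$ shows that $\Psi_\nu\in\mathbb Z[x,q]$.

\subsection{Reduction to one candidate}
For MacMahon polynomials the next lemma is due to Simion \cite{Simion}. The usual interlacing proof applies to every profile.

\begin{lem}\label{lem:simple}
The polynomial $\Psi_\nu(x;1)$ has degree $N-L$ and positive coefficients. All its zeros are negative and simple.
\end{lem}
\begin{proof}
For $\nu=(1^L)$ we have $\Psi_\nu(x;1)=L!$. Any other profile is reached from this one by raising the entries one unit at a time. Suppose that the lemma holds for $U(x)=\Psi_\nu(x;1)$ and put $e=N-L$. Raising $\nu_j$ by one replaces $U$ with
\begin{align*}
V(x)=\bigl(j+(N+1-j)x\bigr)U(x)+x(1-x)U'(x)
\end{align*}
This is the simplest case of the coefficient transformation in \cite{Garbali}. Since $1\leq j\leq L$, we have $V(0)>0$, and the coefficient of $x^{e+1}$ in $V$ is $L+1-j>0$ times the leading coefficient of $U$. Let $0>x_1>\cdots>x_e$ be the zeros of $U$. Then $V(x_i)=x_i(1-x_i)U'(x_i)$ has sign $(-1)^i$. So $V$ has a zero in each of the $e+1$ intervals into which the $x_i$ divide the negative axis.
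\end{proof}

\begin{lem}\label{lem:candidate}
If $\Psi_\nu$ has a unitary factor of positive degree in $x$ then $N$ is even and the factor is a constant multiple of $1+xq^{N/2}$. Its square does not divide $\Psi_\nu$.
\end{lem}
\begin{proof}
Let $F(x^uq^v)$ be such a factor and set $q=1$. The zeros of $F(x^u)$ lie on the unit circle, and by Lemma \ref{lem:simple} they are negative and simple. Hence $u=1$ and the factor is a multiple of $1+xq^v$.

Replace $q$ by $q^{-1}$ in \eqref{eq:Psi}. Using $(x;q^{-1})_{N+1}=(xq^{-N};q)_{N+1}$ we get
\begin{align*}
\Psi_\nu(x;q^{-1})=q^{N-\sum_jj\nu_j}\,\Psi_\nu(xq^{-N};q)
\end{align*}
So $1+xq^{N-v}$ also divides $\Psi_\nu$ in $\mathbb Z[x,q^{\pm1}]$. If $v\neq N-v$, or if the factor is repeated, then $(1+x)^2$ divides $\Psi_\nu(x;1)$. This contradicts Lemma \ref{lem:simple}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Phi}}
By Lemma \ref{lem:candidate} we may assume that $N=2n$. It remains to show that $\Psi_\nu(-q^{-n};q)=0$ exactly when $\nu$ is palindromic and $L$ is odd.

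Let $t$ be the median of the profile, defined by
\begin{align*}
s:=n-(\nu_1+\cdots+\nu_{t-1}),\qquad 1\leq s\leq\nu_t
\end{align*}
Up to a sign and a power of $q$, the Laurent polynomial $z^{-n}p(zq^{-t})$ equals
\begin{align}\label{eq:R}
R(z)=z^{-s}(1-z)^{\nu_t}\prod_{u\geq1}(1-zq^u)^{\nu_{t+u}}(1-z^{-1}q^u)^{\nu_{t-u}}=\sum_lR_lz^l
\end{align}
The product $(x;q)_{N+1}$ does not vanish at $x=-q^{-n}$. So by \eqref{eq:shift} the equation $\Psi_\nu(-q^{-n};q)=0$ is equivalent to $\sum_lR_l/(1+q^l)=0$. Since $R(1)=0$, this is in turn equivalent to $\Lambda(R)=0$, where $\Lambda$ is the linear map
\begin{align*}
\Lambda:\mathbb Z[z^{\pm1}][[q]]\to\mathbb Z[[q]],\qquad \Lambda(z^l)=\frac{1-q^l}{1+q^l}
\end{align*}

We need two properties of $\Lambda$. First, $\Lambda(z^{-l})=-\Lambda(z^l)$. Hence $\Lambda$ annihilates every element which is invariant under $z\mapsto z^{-1}$. Second, the constant term of $\Lambda(z^l)$ is the sign of $l$. Hence for $M\geq1$ and $0\leq i\leq M$
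\begin{align}\label{eq:constant term}
\Lambda\bigl(z^{-i}(1-z)^M\bigr)\Big|_{q=0}
&=\sum_{j>i}(-1)^j\binom Mj-\sum_{j<i}(-1)^j\binom Mj\\
&=(-1)^{i+1}\left(\binom{M-1}{i}-\binom{M-1}{i-1}\right)\nonumber
\end{align}
This number is zero only when $M=2i$.

Suppose that $\Lambda(R)=0$. Setting $q=0$ in \eqref{eq:R} and applying \eqref{eq:constant term} gives $\nu_t=2s$. Therefore
\begin{align*}
\widetilde R(z)=z^{-s}(1-z)^{2s}\prod_{u\geq1}\bigl((1-zq^u)(1-z^{-1}q^u)\bigr)^{\nu_{t-u}}
\end{align*}
is invariant under $z\mapsto z^{-1}$, and
\begin{align*}
R(z)=\widetilde R(z)\prod_{u\geq1}(1-zq^u)^{\nu_{t+u}-\nu_{t-u}}
\end{align*}
Assume that $\delta=\nu_{t+u}-\nu_{t-u}$ is non-zero for some $u\geq1$, and take the smallest such $u$. Then
\begin{align*}
R(z)=\widetilde R(z)-\delta\,q^u\,z^{-(s-1)}(1-z)^{2s}+O(q^{u+1})
\end{align*}
We have $\Lambda(\widetilde R)=0$. By \eqref{eq:constant term} with $M=2s$ and $i=s-1$, the coefficient of $q^u$ in $\Lambda(R)$ is non-zero. This is a contradiction. So $\nu_{t+u}=\nu_{t-u}$ for all $u\geq1$, which means that $\nu$ is palindromic and $L=2t-1$ is odd.

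Conversely, suppose that $\nu$ is palindromic and $L$ is odd. Since $N$ is even, the middle entry of $\nu$ is even. Thus $t=(L+1)/2$ and $\nu_t=2s$. Then $R$ is invariant under $z\mapsto z^{-1}$ and $\Lambda(R)=0$, so $1+xq^{N/2}$ is a factor. By Lemma \ref{lem:candidate} the quotient has no unitary factor of positive degree in $x$. This proves Theorem \ref{thm:Phi}, and with it Theorem \ref{thm:B}. \qed

\end{document}
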